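\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,euscript}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\an}{{\EuScript O}}
\newcommand{\Qq}{{\EuScript Q}}
\newcommand{\Bb}{{\EuScript B}}
\newcommand{\Cc}{{\EuScript C}}
\newcommand{\Dd}{{\EuScript D}}
\newcommand{\Mm}{{\EuScript M}}
\newcommand{\Nn}{{\EuScript N}}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\gta}{{\mathfrak a}}
\newcommand{\gtb}{{\mathfrak b}}
\newcommand{\gtd}{{\mathfrak d}}
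\newcommand{\gte}{{\mathfrak e}}
\newcommand{\gti}{{\mathfrak i}}
\newcommand{\gtp}{{\mathfrak p}}
\newcommand{\gtq}{{\mathfrak q}}
\newcommand{\Ob}{{\tt O}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[A quasianalytic converse to Cartan's Theorem B]{A quasianalytic converse to Cartan's Theorem B and the obstructing sets of real analytic and Nash sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fernando and Ghiloni proved that all analytic functions on a subset $X$ of an open set $\Omega\subset\R^n$ extend analytically to $\Omega$ only if $X$ is a coherent analytic set. We show that much weaker properties already force coherence. Every set that is not a coherent analytic set carries continuum many analytic functions that are algebraically independent over the analytic functions on $\Omega$. If $X$ is subanalytic, the same holds over every quasianalytic algebra. For closed subanalytic sets, extension in a Denjoy--Carleman class therefore characterizes coherence exactly when the class is quasianalytic.

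The same authors constructed meromorphic functions that are analytic on $X$ and gave an almost complete description of the sets where their extension is obstructed. We characterize these sets, in the analytic and in the Nash setting. Up to a locally finite family attached to $X$, they are the real traces of the subvarieties of the normalized complexification that avoid the closure of the regular real points. For hypersurfaces and for normal sets the answer is entirely geometric. An example shows that not every global analytic subset of the `tails' of $X$ occurs.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Fix an open set $\Omega\subset\R^n$ and denote by $\an$ its sheaf of real analytic functions. A function on a set $X\subset\Omega$ is \emph{analytic} if near each point of $X$ it is the restriction of a local section of $\an$. Let $\Jj_X\subset\an$ be the sheaf of germs that vanish on $X$. Then $X$ is a \emph{coherent analytic set} precisely when it is closed in $\Omega$ and $\Jj_X$ is of finite type. Our starting point is the following result. Its `if' part is due to Cartan \cite{c} and its `only if' part to Fernando and Ghiloni \cite[Thm.1.3]{fg}.

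\begin{thm}\label{fg}
All analytic functions on $X\subset\Omega$ extend analytically to $\Omega$ if and only if $X$ is a coherent analytic set.
\end{thm}

A typical non-extendable function is $x/(z+1)$ on Whitney's umbrella $y^2=zx^2$, whose pole is hidden in the handle. The functions constructed in \cite{fg} are of the same kind: they do extend to $\Omega$ as meromorphic functions. Moreover, every analytic function on a closed set has a $\Cc^\infty$ extension. This leads to two problems.

\begin{prob}\label{p1}
How far can the notion of extension be weakened while it still forces coherence?
\end{prob}

\begin{prob}\label{p2}
Along which subsets of $X$ can a meromorphic function hide its poles?
\end{prob}

\subsection{Quasianalytic and algebraic extensions}
A smooth function is \emph{flat} at a point if its Taylor series there is zero.

\begin{defn}
A \emph{quasianalytic algebra} on $\Omega$ is a subalgebra $\Qq\subset\Cc^\infty(\Omega)$ that contains $\an(\Omega)$, is stable under partial derivatives and satisfies:
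\begin{itemize}
\item[(Q)] If $I$ is an open interval, $\gamma:I\to\Omega$ and $a_1,\ldots,a_r:I\to\R$ are analytic and $G_1,\ldots,G_r\in\Qq$, then $\sum_ja_j\cdot(G_j\circ\gamma)$ is either identically zero or nowhere flat.
\end{itemize}
\end{defn}

The smallest example is $\an(\Omega)$. Each quasianalytic Denjoy--Carleman class is contained in such an algebra. Our first main result is the following.

\begin{thm}\label{main1}
Let $\Qq$ be a quasianalytic algebra on $\Omega$ and let $X\subset\Omega$ be a set that is not a coherent analytic set. Assume that $\Qq=\an(\Omega)$ or that $X$ is subanalytic in $\Omega$. Then there exist a non-empty open subset $X_0$ of $X$ and continuum many analytic functions $f_\lambda$ on $X$ with the following property: if $\Theta\in\Qq[{\tt t}_1,\ldots,{\tt t}_m]$ and $\Theta(f_{\lambda_1},\ldots,f_{\lambda_m})=0$ on $X$ for distinct $\lambda_1,\ldots,\lambda_m$, then all the coefficients of $\Theta$ vanish on $X_0$.
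\end{thm}

The converse in Theorem \ref{fg} corresponds to $\Qq=\an(\Omega)$ and $\Theta={\tt t}-F$. With $\Theta=G{\tt t}-F$ we find that an arbitrary set $X$ is a coherent analytic set as soon as each analytic function on $X$ extends meromorphically, with a denominator whose zeros are nowhere dense in $X$.

Quasianalyticity is the exact threshold. Given a logarithmically convex sequence $1=M_0\leq M_1\leq\cdots$, let $\Cc^M(\Omega)$ consist of the smooth functions $F$ that satisfy on each compact set an estimate $|\partial^\alpha F|\leq K^{|\alpha|+1}|\alpha|!M_{|\alpha|}$.

\begin{cor}\label{sharp}
Let $X\subset\Omega$ be a closed subanalytic set that is not a coherent analytic set.
\begin{itemize}
\item[(i)] All analytic functions on $X$ have extensions in $\Cc^M(\Omega)$ if and only if $\sum_k\frac{M_k}{(k+1)M_{k+1}}<\infty$.
\item[(ii)] All analytic functions on $X$ have $\Cc^\infty$ extensions that are locally definable in a given o-minimal expansion of $\R_{\rm an}$ if and only if that structure defines the exponential function on $\R$.
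\end{itemize}
\end{cor}

For general $\Qq$ the hypothesis on $X$ cannot be dropped (Example \ref{graph}). There is also a version with a single pole, which strengthens the Nash converse \cite[Thm.1.6]{fg}. Write $\rho_a(x):=\|x-a\|^2$. A function on $X$ is \emph{local Nash} if it is locally the restriction of a Nash function.

\begin{thm}\label{main2}
Let $X\subset\Omega$ be a semianalytic set that is not a coherent analytic set. There exist $a\in\Omega$, $k\geq1$, $g\in\an(\Omega)$ and an analytic function $f$ on $X$, equal to $g/\rho_a^k$ on $X\setminus\{a\}$, that has no extension in any quasianalytic algebra. If $\Omega$ and $X$ are semialgebraic, one can choose $g$ Nash and $f$ local Nash.
\end{thm}

\subsection{Obstructing sets}\label{os}
Let now $X$ be \emph{$C$-analytic}, that is, the zero set of a function in $\an(\Omega)$. Let $\Ii_X\subset\Jj_X$ be the coherent sheaf generated by the global equations of $X$ and put $\an_X:=\an/\Ii_X$. A \emph{meromorphic function on $X$} is a global section $\zeta$ of the sheaf $\Mm_X$ of total rings of fractions of $\an_X$. Following \cite[\S6.1]{fg}, its \emph{obstructing set} is
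$$
\Ob(\zeta):=\{x\in X:\ \zeta_x\notin\an_{X,x}\}.
$$
It is empty exactly when $\zeta$ comes from $\an(\Omega)$. We say that $\zeta$ is \emph{analytic on $X$} if the function it defines on $X\setminus\Ob(\zeta)$ extends to an analytic function on $X$. The sets $\Ob(\zeta)$ for such $\zeta$ are the \emph{obstructing sets of $X$}. They are $C$-analytic and lie in the set of `tails' $T(X):=\{x\in X:\ \Jj_{X,x}\neq\Ii_{X,x}\}$.

By \cite[Thm.6.6]{fg} a $C$-analytic set $Y\subset T(X)$ is an obstructing set under an additional hypothesis:
\begin{equation}\label{hyp}
\text{some section $h$ of $\Jj_X$ on a neighborhood of $Y$ satisfies $h_y\notin\Ii_{X,y}$ for all $y\in Y$.}
\end{equation}
Example \ref{ex} shows that \eqref{hyp} is not necessary, and also that it cannot simply be removed.

To state the right condition, let $\widetilde X$ be a complexification of $X$ and let $\nu:\widehat X\to\widetilde X$ be its normalization. Put $\Reg(X):=X\cap\Reg(\widetilde X)$, $\Sing(X):=X\setminus\Reg(X)$ and
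$$
P:=\nu^{-1}(X),\qquad R:=\cl(\nu^{-1}(\Reg(X)))\subset P.
$$
The points of $\nu^{-1}(x)$ correspond to the branches (irreducible components) of the germ $\widetilde X_x$. A branch is \emph{visible} if its point lies in $R$ and \emph{invisible} otherwise. By \cite[Lem.3.6]{fg}, $T(X)=\nu(P\setminus R)$.

\begin{defn}
A \emph{shadow} is a set $\nu(D)\cap X$, where $D$ is a complex analytic subset of a neighborhood of $P$ in $\widehat X$ and $D\cap R=\varnothing$.

An \emph{exceptional set} is a set $\Ob(\eta)$, where $\eta$ is analytic on $X$, $\eta\circ\nu$ is holomorphic near $P$, and the set $S(\eta)\subset\widetilde X$ where $\eta$ is not holomorphic is irreducible as a germ along $\Omega$ (see \S\ref{germs}).
\end{defn}

\begin{thm}\label{main3}
Let $X\subset\Omega$ be a $C$-analytic set. Its exceptional sets form a locally finite family. A set is an obstructing set of $X$ if and only if it is the union of a shadow and of some exceptional sets.

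In particular, if all the rings $\an_{X,x}$ are normal, the obstructing sets are exactly the $C$-analytic subsets of $\Omega$ contained in $T(X)$.
\end{thm}

Theorem \ref{nash} is the Nash counterpart. For hypersurfaces we also determine the exceptional sets, and the two cases merge into one.

\begin{thm}\label{main4}
Suppose that $\Ii_{X,x}$ is a non-zero principal ideal for each $x\in X$. The obstructing sets of $X$ are exactly the sets $V\cap\Omega$, where $V\subset\widetilde X$ is a conjugation invariant complex analytic subset of a neighborhood of $\Omega$, of pure dimension $n-2$, such that for each $x\in V\cap\Omega$ the germ $V_x$ lies in the union of the invisible branches of $\widetilde X_x$.
\end{thm}

For the remaining non-normal sets, Lemma \ref{lf} gives a locally finite list of candidates for the exceptional sets. We do not have a geometric test that selects them from this list.

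\subsection{Related results}
Nardelli and Tancredi \cite{nt} showed that an analytic set with the extension property is $C$-analytic. Another proof of the single pole case of Theorem \ref{fg}, due to Koll\'ar, is reported in \cite{fg}. Two ideas used below are taken from \cite{fg}: to hide a singularity behind a local equation of $X$ by solving a Cousin problem, and to read the `tails' on the normalization. The propagation of formal identities by quasianalyticity appears in \cite{bbb,bm3}. We apply it along the preimage of $\R^n$ in a complex resolution, which also reaches the invisible branches. The subanalytic case of Theorem \ref{main1} relies on Gabrielov's rank theorem \cite{ga,bcro}.

\subsection*{Structure of the article}
Section \ref{s2} contains the tools for Theorems \ref{main1} and \ref{main2}. Sections \ref{s3} and \ref{s4} contain those for Theorems \ref{main3} and \ref{main4}. The key one is Theorem \ref{one}, a substitute for sums of squares on $P$. The main results are proved in Section \ref{s5}, and Section \ref{s6} is devoted to examples.

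\section{Quasianalytic continuation along a complexification}\label{s2}

We write $\ZZ(\cdot)$ for real zero sets. In this section $\Qq$ is a quasianalytic algebra on $\Omega$.

\begin{remarks}\label{basic}
(i) If $U\subset\Omega$ is open, the algebra $\Qq_U$ generated by $\Qq|_U$ and $\an(U)$ is a quasianalytic algebra on $U$.

(ii) Let $\phi:M\to\Omega$ be an analytic map on a connected manifold and let $G\in\Qq$. If $G\circ\phi$ is flat at one point, it is identically zero. Indeed, (Q) applied to the lines of a chart shows that the closed set of flat points is open.
\end{remarks}

\subsection{Formal pull-backs}
Let $W$ be a complex manifold, let $\pi:W\to\C^n$ be holomorphic and put $E:=\pi^{-1}(\Omega)$. If $p\in E$ and $G$ is smooth near $\pi(p)$, let $G^\pi_p$ be the composition of the Taylor series of $G$ at $\pi(p)$ with that of $\pi$ at $p$. The map $G\mapsto G^\pi_p$ is a ring homomorphism into the domain of complex formal power series at $p$. An \emph{analytic path} in $E$ is a finite concatenation of arcs, each of which is the restriction to a compact interval of a real analytic map from an open interval into $E$.

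\begin{lem}\label{cont}
Let $G\in\Qq$ and let $p,q$ be joined by an analytic path in $E$. If $G^\pi_p=0$, then $G^\pi_q=0$.
\end{lem}
\begin{proof}
In a chart $w$ of $W$ write $G^\pi_p=\sum_\beta c_\beta(p)(w-w(p))^\beta/\beta!$. By the chain rule
\begin{equation}\label{coef}
c_\beta(p)=\sum_{|\alpha|\leq|\beta|}A_{\alpha\beta}(p)\,\partial^\alpha G(\pi(p)),
\end{equation}
where the $A_{\alpha\beta}$ are holomorphic and do not depend on $G$. Let $\gamma:I\to E$ be an analytic arc in the chart. Then
$$
(c_\beta\circ\gamma)'=\sum_j(c_{\beta+e_j}\circ\gamma)\,(w_j\circ\gamma)'.
$$
Indeed, this is clear if $G$ is a polynomial, and at each $t$ both sides depend only on a finite jet of $G$ at $\pi(\gamma(t))$. Thus, if all the $c_\beta\circ\gamma$ vanish at $t_0$, they are all flat at $t_0$. By \eqref{coef} and (Q), applied to real and imaginary parts, they vanish on $I$. It remains to subdivide the path.
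\end{proof}

\subsection{Local resolutions}\label{lr}
Let $X$ be any closed subset of $\Omega$, let $b\in X$ and let $\gtp_1,\ldots,\gtp_s$ be the minimal primes of $\Jj_{X,b}$. They are the ideals of irreducible real analytic germs, whose complexifications are irreducible \cite[Ch.V]{n}. Fix generators of each $\gtp_i$. In a small ball ${\mathbb B}\subset\C^n$ centered at $b$ they define a pure dimensional analytic set $Z_i$. By the coherence of complex analytic sets, they generate the ideal of $Z_i$ at each point of ${\mathbb B}$. We may assume $X\cap{\mathbb B}\subset\bigcup_iZ_i$.

Given $\gtp=\gtp_i$, we put
$$
Z:=Z_i,\qquad d:=\dim_\C(Z)=\dim(\an_b/\gtp),\qquad X_0:=(X\cap{\mathbb B})\setminus\bigcup_{j\neq i}Z_j.
$$
The set $X_0$ is open in $X$ and contained in $Z$. If a germ $g$ vanishes on $X_{0,b}$, then $g\prod_{j\neq i}\gtp_j\subset\Jj_{X,b}\subset\gtp$. So $\gtp$ is the ideal of $X_{0,b}$, and in particular $X_0\neq\varnothing$. Let $\pi:W\to Z$ be a resolution of singularities, that is, a proper modification with $W$ smooth that is an isomorphism over $\Reg(Z)$, see \cite{bm2}. As before, $E:=\pi^{-1}(\Omega)$.

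\begin{lem}\label{paths}
If ${\mathbb B}$ is small enough, then:
\begin{itemize}
\item[(i)] Any two points of $\pi^{-1}(b)$ are joined by an analytic path inside $\pi^{-1}(b)$.
\item[(ii)] Every other point of $E$ is joined to $\pi^{-1}(b)$ by an analytic path in $E$ along which $\|\pi-b\|$ is strictly monotone.
\end{itemize}
\end{lem}
\begin{proof}
Embed $W$ real analytically in a Euclidean space. By Puiseux's theorem, a continuous subanalytic path in $E$ becomes an analytic path after reparameterization.

As $Z_b$ is irreducible, $b$ has arbitrarily small neighborhoods in $Z$ with connected regular part. Their preimages in $W$ are connected, so the compact fiber $\pi^{-1}(b)$ is connected. Any two of its points are then joined by a subanalytic path, which gives (i).

By Hardt's triviality theorem \cite[Ch.9]{vdd}, the proper map $r:=\|\pi-b\|$ on $E$ is subanalytically trivial over some interval $(0,\varepsilon)$. If $0<r(p)<\varepsilon$, the trivialization gives a continuous subanalytic section of $r$ over $(0,r(p)]$ that ends at $p$. This section has a limit at $0$, which lies in $\pi^{-1}(b)$. So (ii) holds for the ball of radius $\varepsilon$.
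\end{proof}

If $X$ is subanalytic, we say that $X$ \emph{fills} $\gtp$ if $\dim(X\cap Z)_b=d$. A semianalytic germ has the dimension of its analytic closure \cite[\S2]{bm1}, so a semianalytic set fills all these primes.

Suppose that $X$ fills $\gtp$. Then $X\cap\Reg(Z)$ contains $d$-dimensional real analytic manifolds $N$ arbitrarily close to $b$. A local parameterization of $N$ extends to a holomorphic chart of $W$. Consequently,
\begin{equation}\label{start}
H^\pi_{\pi^{-1}(y)}=0\quad\text{if $y\in N$ and $H$ is smooth near $y$ and vanishes on $N$.}
\end{equation}

\begin{lem}\label{fiber}
Let $U\subset\Omega$ be an open neighborhood of $b$ and let $H\in\Qq_U$ vanish on $X\cap U$. If $H$ is analytic or $X$ fills $\gtp$, then $H^\pi_q=0$ for each $q\in\pi^{-1}(b)$.
\end{lem}
\begin{proof}
In the first case $H_b\in\gtp$. In the second, apply \eqref{start} in a ball centered at $b$ and contained in $U$, and then Lemmas \ref{cont} and \ref{paths}.
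\end{proof}

\subsection{Hidden essential singularities}\label{hes}
Let $a\in\Omega$, let $U\subset\Omega$ be an open neighborhood of $a$, let $h\in\an(U)$ vanish on $X\cap U$ and let $\theta\in\an(\Omega\setminus\{a\})$. As $H^1(\Omega,\an)=0$, there exist $\Phi\in\an(\Omega\setminus\{a\})$ and $\psi\in\an(U)$ such that
\begin{equation}\label{cousin}
\Phi=\psi+h\theta\quad\text{on }U\setminus\{a\}.
\end{equation}
The restrictions of $\Phi$ and $\psi$ to $X$ glue to an analytic function $f$ on $X$.

Fix a set $\Lambda\subset(0,+\infty)$ that is linearly independent over ${\mathbb Q}$ and has the cardinality of the continuum. For $\lambda\in\Lambda$ and $\theta:=\exp(\lambda/\rho_a)$ we denote these functions by $\Phi_\lambda$, $\psi_\lambda$ and $f_\lambda$.

\begin{lem}\label{indep}
Consider an analytic path in $E$ from $q$ to $p$ that meets $\pi^{-1}(a)$ exactly at its end point $p\neq q$, and assume $h^\pi_p\neq0$. Let $\Theta\in\Qq[{\tt t}_1,\ldots,{\tt t}_m]$, let $\lambda_1,\ldots,\lambda_m\in\Lambda$ be distinct and put $H:=\Theta(\Phi_{\lambda_1},\ldots,\Phi_{\lambda_m})$. If $H^\pi_q=0$, then $G^\pi_p=0$ for each coefficient $G$ of $\Theta$.
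\end{lem}
\begin{proof}
Apply Lemma \ref{cont} to $H\in\Qq_{\Omega\setminus\{a\}}$. We obtain an analytic arc $\gamma:(-\delta,\delta)\to\pi^{-1}(U)$, contained in a chart, such that $\gamma(0)=p$, while $\pi(\gamma(t))\neq a$ and $H^\pi_{\gamma(t)}=0$ for $t>0$. Write
$$
\Theta(\psi_{\lambda_1}+h{\tt t}_1,\ldots,\psi_{\lambda_m}+h{\tt t}_m)=\sum_\mu C_\mu{\tt t}^\mu,\qquad C_\mu\in\Qq_U.
$$
On $U\setminus\{a\}$ we have $H=\sum_\mu C_\mu\exp(\ell_\mu/\rho_a)$, where the numbers $\ell_\mu:=\sum_l\mu_l\lambda_l$ are pairwise distinct. Let $c_{\mu\beta}$ be the coefficients \eqref{coef} of $C_\mu$. We claim: \emph{all the functions $c_{\mu\beta}\circ\gamma$ are identically zero.}

Otherwise, choose $\beta$ with $|\beta|$ minimal such that $c_{\mu\beta}\circ\gamma\not\equiv0$ for some $\mu$. The coefficient of index $\beta$ in the identity $H^\pi_{\gamma(t)}=0$ gives
$$
\sum_\mu c_{\mu\beta}(\gamma(t))\exp\big(\ell_\mu/\rho_a(\pi(\gamma(t)))\big)=0\qquad(0<t<\delta).
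$$
Among the $\mu$ with $c_{\mu\beta}\circ\gamma\not\equiv0$ take the one with the largest $\ell_\mu$. As $\rho_a(\pi(\gamma(t)))=O(t^2)$, we get $c_{\mu\beta}(\gamma(t))=O(e^{-\kappa/t^2})$ as $t\to0^+$, for some $\kappa>0$. So $c_{\mu\beta}\circ\gamma$ is flat at $0$, against (Q).

Thus, the polynomial $\Theta^\pi_p$ with coefficients $G^\pi_p$ becomes zero after the substitution ${\tt t}_l\mapsto(\psi_{\lambda_l})^\pi_p+h^\pi_p{\tt t}_l$. This substitution is invertible over the field of fractions, so $\Theta^\pi_p=0$, as required.
\end{proof}

\section{Normalization and invisible branches}\label{s3}

\subsection{Coherent sheaves}\label{cs}
A coherent sheaf on $\Omega$ extends to a conjugation invariant Stein neighborhood of $\Omega$ and satisfies Theorems A and B \cite{c}. Increasing sequences of coherent subsheaves of a coherent sheaf are locally stationary \cite{fr}. Hence saturations $(\gta:\gtb^\infty):=\bigcup_N(\gta:\gtb^N)$ of coherent ideals are coherent.

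Let $\gti\subset\an$ be a coherent ideal. Choose countably many invariant sections $g_j$ on a Stein neighborhood that generate all the stalks of $\gti$. For small $\varepsilon_j>0$, the series $q_\gti:=\sum_j\varepsilon_jg_j^2$ is a global section of $\gti$, see \cite[Lem.5.2]{fg}. Each germ $g\in\gti_x$ satisfies an inequality $g^2\leq Kq_\gti$ near $x$. In particular, $\ZZ(q_\gti)=\ZZ(\gti)$.

\subsection{Complex germs along $\Omega$}\label{germs}
By a \emph{complex germ} we mean the germ along $\Omega$ of an invariant complex analytic subset $V$ of a neighborhood of $\Omega$ in $\C^n$. Let $\gtp_V\subset\an$ be its ideal, which is coherent. The \emph{local primes} of $V$ are the minimal primes of the stalks $\gtp_{V,x}$ for $x\in V\cap\Omega$.

Consider the preimage of $\Omega$ in the normalization of $V$. We call $V$ \emph{irreducible} if this preimage consists of one connected component or of two conjugate ones. In general, its components form a locally finite family of disjoint closed sets, so they have disjoint neighborhoods. After shrinking the neighborhood of $\Omega$, these cover the normalization. This decomposes $V$ as a locally finite union of irreducible complex germs without common local primes, its \emph{components}.

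An irreducible complex germ is pure dimensional. The identity principle on its normalization and Theorem A give:
\begin{itemize}
\item[(IP)] If $V$ is irreducible and one stalk of a coherent ideal $\gti\subset\an$ lies in a local prime of $V$, then $\gti\subset\gtp_V$.
\end{itemize}

\subsection{The normalization sheaf}\label{ns}
Let $X$ be $C$-analytic and keep the notation of \S\ref{os}. We have $\gtp_{\widetilde X}=\Ii_X$, and conjugation lifts to an involution $\sigma$ of $\widehat X$, see \cite[\S3.1]{fg}. Let $\Bb$ be the restriction to $\Omega$ of the invariant part of $\nu_*\an_{\widehat X}$. It is a coherent sheaf of $\an$-algebras, and $\Bb_x$ is the integral closure of $\an_{X,x}$ in $\Mm_{X,x}$. The ring $\Bb_x$ is a product of local domains $\Bb_p$, one for each orbit $\{p,\sigma(p)\}\subset\nu^{-1}(x)$.

Sections of $\Bb$ are \emph{complex valued} functions on $P$. We write $\ZZ_P(\gta)$ for the zero set in $P$ of an ideal $\gta\subset\Bb$. In the definition of a shadow we may replace $D$ by $D\cup\sigma(D)$. So the shadows are the sets $\nu(\ZZ_P(\gta))$, where $\gta\subset\Bb$ is a coherent ideal and $\ZZ_P(\gta)\cap R=\varnothing$.

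The annihilator of $\Bb/\an_X$ and the ideal of $\Sing(\widetilde X)$ vanish identically on no component of $\widetilde X$. By Theorem A and Baire's theorem on a Stein neighborhood, each of them has a global section with the same property. The product $c\in\an(\Omega)$ of these two sections is a non-zero divisor in every $\Bb_x$, and
\begin{equation}\label{cond}
c\Bb\subset\an_X,\quad\text{and the sections of $c\Bb$ vanish on $\Sing(X)$.}
\end{equation}
For a meromorphic function $\zeta$ define the coherent ideal $\gtd(\zeta):=\{g\in\an:\ g\zeta\in\an_X\}$. Its complex zero germ is $S(\zeta)$, and $\Ob(\zeta)=S(\zeta)\cap\Omega$.

\begin{lem}\label{vis}
Let $\zeta$ be analytic on $X$ and let $\Phi\in\an_x$ agree with $\zeta$ on $X\setminus\Ob(\zeta)$ near $x$. Then $\zeta=\Phi$ on each visible branch of $\widetilde X_x$.
\end{lem}
\begin{proof}
Write $\zeta_x=f/g$ and let $p\in R\cap\nu^{-1}(x)$. The holomorphic function $(f-g\Phi)\circ\nu$ vanishes near $p$ on $\nu^{-1}(\Reg(X)\setminus\ZZ(g))$. This is a totally real submanifold of maximal dimension with $p$ in its closure. As $\widehat X_p$ is irreducible, the function is zero near $p$.
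\end{proof}

\begin{lem}\label{lf}
Let $\eta\in H^0(\Omega,\Bb)$ be such that $S(\eta)$ is irreducible of dimension $k$. Then $S(\eta)$ is a component of the complex zero germ of the annihilator of ${\mathcal E}xt^{n-k}_\an(\Bb/\an_X,\an)$. In particular, these germs $S(\eta)$ form a locally finite family.
\end{lem}
\begin{proof}
A local prime $\gtq\subset\an_x$ of $S(\eta)$ is minimal over $\gtd(\eta)_x$, so it is associated to $(\Bb/\an_X)_x$. Its height is $n-k$. By the Auslander--Buchsbaum formula, $\gtq$ lies in the support of the ${\mathcal E}xt$ module. That support has dimension $\leq k$, because $\an_x$ is regular. We conclude by (IP).
\end{proof}

\section{Special global equations on the normalization}\label{s4}

A sum of squares of sections of $\Bb$ can vanish at points of $P$ where the summands do not. Nevertheless, one equation is always enough.

\begin{thm}\label{one}
For each coherent ideal $\gta\subset\Bb$ there exists $u\in H^0(\Omega,\gta)$ such that $\re(u)>0$ on $P\setminus\ZZ_P(\gta)$.
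\end{thm}
\begin{proof}
We use induction on $\max_x\dim(\Bb_x/\gta_x)$, where the zero ring has dimension $-1$. If $\gta=\Bb$, take $u:=1$. Otherwise, let $\gti\subset\an$ be the annihilator of $\Bb/\gta$, put $q:=q_\gti$ and define the coherent ideals
$$
\gta'':=(\gti^4\Bb:\gta^\infty),\qquad\gta':=\gta\cap(\gti^4\Bb:\gta''),\qquad\gta_1:=\gta'+\gta''.
$$
Locally $\gta'$ contains a power of $\gta$, so $\ZZ_P(\gta_1)\subset\ZZ_P(\gta)$. No minimal prime of $\gta''_x$ contains $\gta_x$. Thus, whenever $\gta_{1,x}\neq\Bb_x$,
$$
\dim(\Bb_x/\gta_{1,x})<\dim(\Bb_x/\gta''_x)\leq\dim(\an_x/\gti_x)=\dim(\Bb_x/\gta_x).
$$
By induction there exists $u_1\in H^0(\Omega,\gta_1)$ such that $\re(u_1)\geq0$ on $P$, with strict inequality outside $\ZZ_P(\gta)$. By Theorem B, $u_1=v'+v''$ with $v'\in H^0(\Omega,\gta')$ and $v''\in H^0(\Omega,\gta'')$.

The product $v'v''$ is a section of $\gti^4\Bb$. As $\nu$ is proper, $|v'v''|$ is bounded by a constant multiple of $q^2$ over each compact subset of $\Omega$. By Whitney's approximation theorem there exists a positive $K\in\an(\Omega)$ such that $|v'v''|\leq K^2q^2$ on $P$.

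So at each point of $P$ we have $|v'|\leq Kq$ or $|v''|\leq Kq$. Since $v'=u_1-v''$, in both cases $\re(v')\geq-Kq$. Define
$$
u:=v'+2Kq\in H^0(\Omega,\gta).
$$
Then $\re(u)>0$ wherever $q>0$. Finally, let $p\notin\ZZ_P(\gta)$ satisfy $q(\nu(p))=0$. Then $\gta''\Bb_p=\gti^4\Bb_p$ vanishes at $p$. Hence $v''(p)=0$ and $\re(u(p))=\re(u_1(p))>0$, as required.
\end{proof}

\begin{cor}\label{shadow}
For each shadow $Y$ there exists a meromorphic function $\zeta$, analytic on $X$, such that $\Ob(\zeta)=Y$ and $\zeta_y\notin\Bb_y$ for each $y\in Y$.
\end{cor}
\begin{proof}
By Theorem \ref{one}, $Y=\nu(D)$, where $D=\ZZ_P(u_0)$ for some $u_0\in H^0(\Omega,\Bb)$ and $D\cap R=\varnothing$. Let $c$ be as in \eqref{cond} and put
$$
\gtb:=(c\Bb:u_0^\infty),\qquad\gta^*:=u_0\cdot(c\Bb:\gtb).
$$
Locally $\gta^*$ contains a power of $u_0$, so $\ZZ_P(\gta^*)=D$. We claim: \emph{$c\notin\gta^*\Bb_p$ for each $p\in D$.}

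Otherwise, $c\gtb\Bb_p\subset u_0c\Bb_p$, so $\gtb\Bb_p\subset u_0\Bb_p$. As $(\gtb:u_0)=\gtb$, this gives $\gtb\Bb_p=u_0\gtb\Bb_p$. By Nakayama's lemma $\gtb\Bb_p=0$, which is absurd because $c\in\gtb$.

Theorem \ref{one} provides $u\in H^0(\Omega,\gta^*)$ with $\ZZ_P(u)=D$. By Step 3 below no germ of $u$ is zero, so $\zeta:=c/u$ is a meromorphic function.

\noindent{\sc Step 1.} \emph{The obstructing set.} By the claim, $\zeta_y\notin\Bb_y$ for $y\in Y$. For $x\notin Y$ we have $\zeta_x\in c\Bb_x\subset\an_{X,x}$. Thus, $\Ob(\zeta)=Y$.

\noindent{\sc Step 2.} \emph{Analyticity on $X$.} Note that $Y\subset\Sing(X)$. Define $f:=\zeta$ on $\Reg(X)$ and $f:=0$ on $\Sing(X)$. By \eqref{cond}, $f=\zeta$ on $X\setminus Y$. Given $x\in X$, let $e\in\Bb_x$ be the idempotent equal to $1$ on the visible branches and to $0$ on the others. As $u$ has no zeros on $R$, we have $e/u\in\Bb_x$. So $ce/u$ belongs to $\an_{X,x}$ and vanishes on $\Sing(X)$. As $R$ is closed, $e=1$ at the points of $\Reg(X)$ close to $x$. Consequently, $ce/u$ represents $f$ near $x$.

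\noindent{\sc Step 3.} \emph{No germ of $u$ is zero.} The set of points of $P$ where the germ of $u$ is zero is open, closed, invariant and disjoint from $R$. Its characteristic function $\chi$ is a global section of $\Bb$. By \eqref{cond} and Theorem B, $c\chi$ is represented by a function in $\an(\Omega)$ that vanishes on $\Sing(X)$ and on $\Reg(X)$. Such a function is a section of $\Ii_X$, so $c\chi=0$ and $\chi=0$, as required.
\end{proof}

\section{Proofs of the main results}\label{s5}

\subsection{Proof of Theorem \ref{main1}}
We will use the following theorem of Gabrielov \cite{ga}, see \cite[Thm.1.2]{bcro}. \emph{Let $\phi:(\R^k,q)\to(\R^n,b)$ be an analytic map germ of generic rank $r$. Let $\phi^*$ and $\widehat\phi^*$ be the induced homomorphisms of convergent and of formal power series. Then
$$
r\leq\dim(\widehat\an_b/\ker\widehat\phi^*)\leq\dim(\an_b/\ker\phi^*),
$$
and if the first inequality is an equality, so is the second.}

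\noindent{\sc Case 1.} \emph{$X$ is closed, and either $\Qq=\an(\Omega)$ or $X$ fills all the minimal primes of all the ideals $\Jj_{X,b}$.}
There exists $b\in X$ at which $\Jj_X$ is not of finite type. Use the notation of \S\ref{lr}, with ${\mathbb B}$ so small that Lemma \ref{paths} holds for every $i$. Let ${\mathcal P}_i$ be the sheaf of ideals generated near $b$ by the chosen generators of $\gtp_i$. The coherent sheaf $\bigcap_i{\mathcal P}_i$ has stalk $\Jj_{X,b}$ at $b$, so it is contained in $\Jj_X$ near $b$. The two sheaves agree on no neighborhood of $b$. Hence there exist $a\in({\mathbb B}\cap\Omega)\setminus\{b\}$, an index $i$ and a germ $h\in\Jj_{X,a}\setminus{\mathcal P}_{i,a}$. The point $a$ need not belong to $X$.

Take $\gtp:=\gtp_i$. The germ $h$ does not vanish identically on $Z_a$. As $\pi$ is proper and surjective, $h^\pi_p\neq0$ for some $p\in\pi^{-1}(a)$. By Lemma \ref{paths}(ii), some $q\in\pi^{-1}(b)$ is joined to $p$ by an analytic path in $E$ that meets $\pi^{-1}(a)$ only at $p$.

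Let $f_\lambda$ be the functions of \S\ref{hes} and suppose $\Theta(f_{\lambda_1},\ldots,f_{\lambda_m})=0$ on $X$. The function $H:=\Theta(\Phi_{\lambda_1},\ldots,\Phi_{\lambda_m})$ vanishes on $X\setminus\{a\}$, so $H^\pi_q=0$ by Lemma \ref{fiber}. By Lemma \ref{indep}, each coefficient $G$ of $\Theta$ satisfies $G^\pi_p=0$. By Lemmas \ref{cont} and \ref{paths} the same holds at every point of $E$. Thus, $G$ vanishes on $\pi(E)=Z\cap\Omega\supset X_0$.

\noindent{\sc Case 2.} \emph{$X$ is closed and subanalytic, and it does not fill a minimal prime $\gtp$ of some $\Jj_{X,b}$.}

\noindent{\sc Step 1.} \emph{Uniformization.} Let $X^{(k)}$ be the set of points near which $X$ is a $k$-dimensional analytic manifold. These sets are subanalytic \cite[Thm.7.2]{bm1} and their union is dense in $X$. By \cite[Thm.0.1]{bm1}, $\cl(X^{(k)})$ is the image of a $k$-dimensional analytic manifold under a proper analytic map. Discarding the components on which the generic rank is $<k$ does not change the image. Each remaining component meets the preimage of $X^{(k)}$, because $\cl(X^{(k)})\setminus X^{(k)}$ has dimension $<k$. The disjoint union over all $k$ is a proper analytic map $\phi$ with image $X$.

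By properness, $\Jj_{X,b}=\bigcap_{q\in\phi^{-1}(b)}\ker\phi_q^*$. The prime ideal $\ker\phi_q^*$ depends only on the connected component of $q$ in the compact analytic set $\phi^{-1}(b)$. So the intersection is finite and $\gtp=\ker\phi_q^*$ for some $q$. Let $M$ be the component of the source that contains $q$, and put $k:=\dim(M)$. Then $k\leq\dim(X\cap Z)_b<d\leq n$. Gabrielov's theorem gives
\begin{equation}\label{rank}
\dim(\widehat\an_b/\ker\widehat\phi_q^*)>k.
\end{equation}
Moreover, $k\geq2$, since for $k\leq1$ the homomorphism $\phi_q^*$ is finite and then $d=k$.

\noindent{\sc Step 2.} \emph{The functions.} By Sard's theorem there exists $a\in X^{(k)}\cap\phi(M)$, $a\neq b$, such that $\phi$ has rank $k$ at all points of $M\cap\phi^{-1}(a)$. This fiber is discrete, so $M^*:=M\setminus\phi^{-1}(a)$ is connected. Choose a neighborhood $U$ of $a$ such that $X_0:=X\cap U$ is a connected manifold, is the diffeomorphic image of an open subset of $M$, and has equations $h_1,\ldots,h_{n-k}\in\an(U)$ with independent differentials. Let $\Phi_{j,\lambda},\psi_{j,\lambda},f_{j,\lambda}$ be the functions that \S\ref{hes} attaches to $h_j$. We claim: \emph{for some $j$ the family $\{f_{j,\lambda}\}_\lambda$ and the set $X_0$ satisfy the statement.}

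\noindent{\sc Step 3.} \emph{Proof of the claim.} Otherwise, for each $j$ there exists a polynomial $\Theta_j$ over $\Qq$, whose coefficients do not all vanish on $X_0$, such that $\Theta_j(f_{j,\lambda_1},\ldots,f_{j,\lambda_m})=0$ on $X_0$. Choose it of minimal degree. Then one of the functions
$$
D_{jl}:=\frac{\partial\Theta_j}{\partial{\tt t}_l}(\psi_{j,\lambda_1},\ldots,\psi_{j,\lambda_m})\in\Qq_U\qquad(l=1,\ldots,m)
$$
is not identically zero on $X_0$. The function $H_j:=\Theta_j(\Phi_{j,\lambda_1},\ldots,\Phi_{j,\lambda_m})\in\Qq_{\Omega\setminus\{a\}}$ vanishes on $X_0\setminus\{a\}$. At the points of this set, \eqref{cousin} yields
$$
dH_j=\omega_j+K_j\,dh_j,\qquad K_j:=\sum_lD_{jl}\exp(\lambda_l/\rho_a),
$$
where $\omega_j$ is bounded near $a$.

By Remark \ref{basic}(ii), those $D_{jl}|_{X_0}$ that are not identically zero have finite order at $a$. The same then holds along a generic line through $a$ in a chart of $X_0$. As we approach $a$ along this line, $|K_j|\to\infty$ and $dH_j/K_j\to dh_j(a)$ for each $j$. So some maximal minor $\Delta$ of the Jacobian matrix of $(H_1,\ldots,H_{n-k})$ is not identically zero on $X_0\setminus\{a\}$.

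Apply Remark \ref{basic}(ii) on $M^*$. Each $H_j\circ\phi$ is identically zero, whereas $\Delta\circ\phi$ is not flat at $q$. Hence the prime ideal $\ker\widehat\phi^*_q$ contains the Taylor series of $H_1,\ldots,H_{n-k}$ at $b$, but not that of $\Delta$. By the Jacobian criterion its height is at least $n-k$, against \eqref{rank}.

\noindent{\sc Case 3.} \emph{$X$ is not closed in $\Omega$.} Let $X'$ be its closure in $\Omega$. If $X'$ is not a coherent analytic set, restrict to $X$ the functions found for $X'$. This works because relations on $X$ extend to $X'$ by continuity.

Otherwise, pick $a\in X'\setminus X$ and apply \S\ref{lr} to $X'$ at $b:=a$, with any minimal prime $\gtp$. Then $X'$ fills $\gtp$, and $d\geq1$ because $a$ is not isolated in $X'$. Put $\Phi_\lambda:=\exp(\lambda/\rho_a)$ and $f_\lambda:=\Phi_\lambda|_X$. A relation on $X$ gives a function $H=\Theta(\Phi_{\lambda_1},\ldots,\Phi_{\lambda_m})$ that vanishes on $X'\setminus\{a\}$. By \eqref{start}, $H^\pi_q=0$ for some $q\in E\setminus\pi^{-1}(a)$. The proof of Lemma \ref{indep} uses only the identity \eqref{cousin}, which holds here with $h=1$ and $\psi_\lambda=0$. Apply it to the path given by Lemma \ref{paths}(ii). As in Case 1, the coefficients of $\Theta$ vanish on $Z\cap\Omega$. This set contains a non-empty open subset of $X'$, and hence one of $X$.\qed

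\subsection{Proofs of Theorem \ref{main2} and Corollary \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{main2}]
If $a\in\Omega$ lies in $\cl(X)\setminus X$, then $1/\rho_a$ has no continuous extension. So assume that $X$ is closed. As $X$ is semianalytic, we can choose $b,a,h,p$ as in Case 1 above. Let $k$ exceed the order of $h^\pi_p$. Apply \S\ref{hes} with $\theta:=\rho_a^{-k}$. Then $g:=\rho_a^k\Phi$ is analytic on $\Omega$ and equals $h+\rho_a^k\psi$ on $U$.

Suppose that $f$ has an extension $F$ in a quasianalytic algebra. Then $H:=g-\rho_a^kF$ vanishes on $X$, so $H^\pi_p=0$ by Lemmas \ref{fiber}, \ref{paths} and \ref{cont}. This reads $h^\pi_p=((\rho_a)^\pi_p)^k(F-\psi)^\pi_p$. The right-hand side has order $\geq k$, which is a contradiction.

In the semialgebraic case $\Jj_{X,a}$ is generated by Nash germs \cite[\S8.6]{bcr}, so we can choose $h$ Nash on a ball $U$. Efroymson's extension theorem \cite[Thm.8.9.12]{bcr} provides Nash functions $g$ on $\Omega$ and $\psi$ on $U$ with $g=h+\rho_a^k\psi$. The rest of the argument is unchanged.
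\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
If the series converges, $\Cc^M$ has partitions of unity \cite[\S1.4]{ho}. If the exponential is definable, there are locally definable smooth partitions of unity. In both cases we can glue local analytic extensions.

If the series diverges, so does the series of each shifted sequence $(M_{k+j})_k$. The union of the corresponding classes is an algebra that is stable under derivatives and under composition with analytic maps. It satisfies (Q) by the Denjoy--Carleman theorem \cite[Thm.1.3.8]{ho}. If the exponential is not definable, the structure is polynomially bounded \cite{mi1}, and its locally definable smooth functions satisfy (Q) by \cite{mi2}. In both cases Theorem \ref{main1} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
The local finiteness is Lemma \ref{lf}.

\noindent{\sc Step 1.} \emph{Necessity.} Let $\zeta$ agree on $X\setminus\Ob(\zeta)$ with an analytic function $f$ on $X$. Put $\gtd:=\gtd(\zeta)$ and
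$$
\gta:=\{v\in\Bb:\ v\zeta\in\Bb\},\qquad\gtd_\infty:=\{g\in\an:\ g\zeta\in\Bb\}.
$$
By Lemma \ref{vis}, $\ZZ_P(\gta)\cap R=\varnothing$. So $Y_0:=\nu(\ZZ_P(\gta))=\ZZ(\gtd_\infty)$ is a shadow contained in $\Ob(\zeta)$. Let $V$ be a component of $S(\zeta)$. If $\gtd_\infty\subset\gtp_V$, then $V\cap\Omega\subset Y_0$. It is enough to show: \emph{otherwise $V\cap\Omega$ is an exceptional set.}

The local primes of $V$ are minimal over the stalks of $\gtd$, so none of them contains the corresponding stalk of $\gte:=(\gtd:\gtp_V^\infty)$. By (IP) and Theorem A, there exists $g\in H^0(\Omega,\gtd_\infty\gte)$ outside all the local primes of $V$. Then $g\zeta$ and $\eta:=g^2\zeta$ are sections of $\Bb$, and $S(g\zeta)=S(\eta)=V$.

On $X\setminus\Ob(\zeta)$ we have $\eta=g^2f$. At a point $x\in\Ob(\zeta)\setminus V$ we have $\gte_x=\gtd_x\neq\an_x$, so $g(x)=0$. Hence both $\eta=g\cdot(g\zeta)$ and $g^2f$ vanish at $x$. Thus, $\eta=g^2f$ on $X\setminus\Ob(\eta)$, so $\eta$ is analytic on $X$.

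\noindent{\sc Step 2.} \emph{Sufficiency.} Let $Y_0$ be a shadow and let $\eta_0$ be the function that Corollary \ref{shadow} provides for it. Let $\eta_1,\eta_2,\ldots$ define the given exceptional sets, with pairwise distinct germs $V_j:=S(\eta_j)$. The classes of the $\eta_j$ in $\Mm_X/\an_X$ have locally finite supports. As $H^1(\Omega,\an_X)=0$, their sum is the class of a meromorphic function $\zeta$. Clearly, $\Ob(\zeta)\subset Y:=\bigcup_{j\geq0}\Ob(\eta_j)$.

If $x\in Y_0$, then $\zeta_x\notin\Bb_x$, because $\eta_j$ is a section of $\Bb$ for $j\geq1$. If $x\in Y\setminus Y_0$, take $V_j$ of maximal dimension among the germs that contain $x$, and a local prime $\gtq\subset\an_x$ of $V_j$. By (IP), $\gtq$ contains no $\gtd(\eta_l)_x$ with $l\neq j$. After localizing at $\gtq$, the class of $\zeta$ therefore equals that of $\eta_j$, which is not zero. Consequently, $\Ob(\zeta)=Y$.

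Let $f_j$ be an analytic function on $X$ equal to $\eta_j$ outside $\Ob(\eta_j)$. On a small open set $U$ write $\zeta=F+\sum_{j\in J}\eta_j$, where $J$ is a finite set that contains all $j$ with $\Ob(\eta_j)\cap U\neq\varnothing$, and $F$ is a section of $\an_X$. The analytic function $F+\sum_{j\in J}f_j$ on $X\cap U$ does not change if we enlarge $J$. So these functions glue to an analytic function on $X$, which equals $\zeta$ outside $Y$.

\noindent{\sc Step 3.} \emph{The normal case.} Here $\Bb=\an_X$, so there are no exceptional sets. In addition, $P=X$ and $R=X\setminus T(X)$, so the shadows are the $C$-analytic sets contained in $T(X)$.\qed

\subsection{Proof of Theorem \ref{main4}}
At each $x\in X$ factor a generator of $\Ii_{X,x}$ as $F=F'F''$, where the real germs $F'$ and $F''$ define the unions of the visible and of the invisible branches, respectively. If $\zeta_x=f/g$, then $\an_x/\gtd(\zeta)_x$ embeds in the Cohen--Macaulay ring $\an_x/(F,g)$. So every non-empty germ $S(\zeta)$ has pure dimension $n-2$. If $\zeta$ is analytic on $X$, Lemma \ref{vis} gives $F''\zeta_x=F''\Phi$, so $F''\in\gtd(\zeta)_x$. Thus, $V:=S(\zeta)$ satisfies the conditions of the statement.

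Conversely, let $V$ satisfy these conditions. Let $V_0$ be the union of its components that are not contained in $\Sing(\widetilde X)$. By (IP), each branch of $V_0$ at a real point lies in a single branch of $\widetilde X$, which must be invisible. So the strict transform of $V_0$ in $\widehat X$ avoids $R$, and $V_0\cap\Omega$ is a shadow. By Theorem \ref{main3}, it remains to show: \emph{if $V$ is irreducible and contained in $\Sing(\widetilde X)$, then $V\cap\Omega$ is exceptional.}

\noindent{\sc Step 1.} \emph{A section $\eta$ of $\Bb$ with $S(\eta)=V$.} Put $\gtp:=\gtp_V$. Let $\Dd_m$ be the coherent ideal generated by the derivatives of order $\leq m$ of the sections of $\Ii_X$. Take $m$ minimal with $\Dd_m\not\subset\gtp$, so that $m\geq2$. For each local prime $\gtq\subset\an_x$ of $V$, the ring $(\an_x)_\gtq$ is regular of dimension $2$. By (IP) and the Zariski--Nagata description of symbolic powers, $F$ has order $m$ in this ring.

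Choose regular parameters $s,t$ of $(\an_x)_\gtq$ such that $t$ does not divide $F$. Write $F=s\alpha+t\beta$ with $\alpha,\beta\in(s,t)^{m-1}$. Modulo $F$, the fraction $\alpha/t$ multiplies $(s,t)$ into $(s,t)^{m-1}$, so it is integral. It does not belong to $(\an_{X,x})_\gtq$, because $\alpha\in(t,F)$ would force $t$ to divide $F$. Hence the coherent sheaf $\{v\in\Bb:\ \gtp v\subset\gtp^{m-1}\an_X\}$ is not contained in $\an_X$. By Theorem A it has a global section $\eta$ with $\varnothing\neq S(\eta)\subset V$. By pure dimensionality and (IP), $S(\eta)=V$.

\noindent{\sc Step 2.} \emph{A multiple of $\eta$ is analytic on $X$.} Choose $g_1\in H^0(\Omega,\Dd_m)$, and choose $g_2\in\an(\Omega)$ vanishing on the other components of $\Sing(\widetilde X)$, both outside the local primes of $V$. Then $S(g_1g_2\eta)=V$. Let $f$ be equal to $g_1g_2\eta$ on $\Reg(X)$ and to $0$ on $\Sing(X)$. It agrees with $g_1g_2\eta$ on $X\setminus V$, so we only have to check that it is analytic at each $x\in V\cap\Omega$.

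By hypothesis $F''\in\gtp_x$, so $F''\eta_x\in\an_{X,x}$. This element is annihilated by $F'$, so it equals $F''k$ for some $k\in\an_x$. That is, $\eta=k$ on the visible branches. Write $g_1=LF$ near $x$, where $L$ is a linear differential operator of order $\leq m$ with analytic coefficients. Define
$$
\Phi:=g_2\,k\,(g_1-F'\cdot LF'')\in\an_x.
$$
Near $x$ we have $\Phi=f$ on $\Reg(X)$ and on $\Sing(X)\setminus V$. It remains to see that $\Phi$ vanishes on $\ZZ(\gtq)$ for each local prime $\gtq\subset\an_x$ of $V$.
\begin{itemize}
\item If $F'\notin\gtq$, the derivatives of $F''$ of order $<m$ lie in $\gtq$. By Leibniz's rule, $g_1-F'\cdot LF''\in\gtq$.
\item If $F'\in\gtq$ and $m\geq3$, then $\gtp\eta\subset\gtp^2\an_X$. By the determinant trick, $\eta_x$ satisfies a monic equation whose other coefficients lie in $\gtp_x$. The germ $k$ satisfies it modulo $F'$, so $k\in\gtq$.
\item If $F'\in\gtq$ and $m=2$, let $y\in\ZZ(\gtq)$ be close to $x$. Then $F'(y)=F''(y)=0$. Also $dF''(y)=0$, since otherwise the invisible branches would contain points of $\Reg(X)$ close to $y$. So $F$ has order $\geq3$ at $y$, which gives $g_1(y)=0$ and $\Phi(y)=0$.
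\end{itemize}
Thus, $\Phi$ represents $f$ near $x$, as required.\qed

\subsection{The Nash case}
Let $\Omega$ be semialgebraic and let $X\subset\Omega$ be a Nash set. Let $A$ be the quotient of the ring $\Nn(\Omega)$ of Nash functions by the ideal of $X$, and let $B$ be the integral closure of $A$ in its total ring of fractions. The ring $\Nn(\Omega)$ is Noetherian \cite[Thm.8.7.18]{bcr} and excellent \cite[Thm.102]{mt}, so $B$ is finite over $A$. The homomorphisms $\Nn(\Omega)\to\an_x$ are regular and $\Ii_X$ is generated by Nash functions, see \cite[\S2.2]{fg}. Consequently, $\an_{X,x}=A\otimes_{\Nn(\Omega)}\an_x$ and $\Bb_x=B\otimes_{\Nn(\Omega)}\an_x$.

A \emph{Nash shadow} is a shadow defined by an ideal of $B$. A fraction $\zeta$ of $A$ is \emph{local Nash on $X$} if it agrees outside $\Ob(\zeta)$ with a local Nash function on $X$. A \emph{Nash exceptional set} is a set $\Ob(\eta)$, where $\eta\in B$ is local Nash on $X$ and $(A:\eta)$ has prime radical.

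\begin{thm}\label{nash}
There are finitely many Nash exceptional sets. The sets $\Ob(\zeta)$, where $\zeta$ is a fraction of $A$ that is local Nash on $X$, are exactly the unions of a Nash shadow and of some Nash exceptional sets.
\end{thm}
\begin{proof}
The radical of $(A:\eta)$ is an associated prime of the finite module $B/A$, which gives the finiteness. For the rest, repeat the proofs of Theorem \ref{one}, Corollary \ref{shadow} and Theorem \ref{main3} with ideals of $\Nn(\Omega)$ and $B$ in place of coherent ideals. Minimal primes replace components and their local primes. Quotients of ideals commute with the flat extensions to stalks. Theorems A and B and (IP) are not needed, and $c$ is obtained by prime avoidance. Only two points require a comment.

In Theorem \ref{one}, take for $q$ the sum of the squares of finitely many generators of $\gti$. Then $|v'v''|\leq q^2\sum_j|b_j|$ for finitely many $b_j\in B$. Each $|b_j|$ is bounded by a Nash function, because $b_j$ is integral over $A$. So $K$ can be chosen Nash.

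In Corollary \ref{shadow}, the ring $\Nn_x$ of Nash germs is Henselian. So the idempotent $e$ and the quotient $e/u$ belong to $B\otimes_{\Nn(\Omega)}\Nn_x$, and $ce/u$ is represented by a Nash germ.
\end{proof}

\section{Examples}\label{s6}

\begin{example}[A tameness hypothesis is needed]\label{graph}
Let $\Cc^M$ be a quasianalytic class that contains a non-analytic function $\varphi:\R\to\R$, and let $X\subset\R^2$ be the graph of $\varphi$. A smooth function of one variable with semianalytic graph is analytic, by Puiseux's theorem. So $X$ is not an analytic set. However, each analytic function $f$ on $X$ has the extension $(x,y)\mapsto f(x,\varphi(x))$, which belongs to $\Cc^M(\R^2)$.
\end{example}

\begin{example}[A quartic umbrella]\label{ex}
Let $X:=\{x^4+x^2y^2=zy^4\}\subset\R^4$, with coordinates $(x,y,z,w)$. The complex hypersurface with the same equation is singular exactly along $V:=\{x=y=0\}$. Its normalization is
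$$
\nu:\C^3\to\C^4,\ (s,t,w)\mapsto(st,\,s,\,t^4+t^2,\,w).
$$
The set $\Gamma:=\{t\in\C:\ t^4+t^2\in\R\}$ is the union of the two axes and the hyperbola $\re(t^2)=-\frac12$, so it is connected. We have
$$
P=\R^3\cup(\{0\}\times\Gamma\times\R),\qquad R=\R^3.
$$
As $P$ is connected, every global equation of $X$ vanishes on the complex hypersurface near $\R^4$. So this hypersurface is a complexification of $X$. The polynomial $t^4+t^2-z$ has a non-real root for each real $z$, so $T(X)$ is the plane $V\cap\R^4$.

(i) \emph{The plane $T(X)$ is the only exceptional set.} At each point of $T(X)$, a non-real root gives an invisible branch that contains the germ of $V$. By the proof of Theorem \ref{main4}, $T(X)$ is exceptional. There is no other, because $S(\eta)$ has pure dimension $2$ and lies in $V$ for each section $\eta$ of $\Bb$.

(ii) \emph{The line $L:=\{x=y=w=0\}\subset T(X)$ is not an obstructing set.} Suppose $L\subset\nu(\ZZ_P(\gta))$. Each global section of $\gta$ restricts on $\{s=w=0\}$ to a holomorphic function of $t$ near $\Gamma$ with uncountably many zeros on $\Gamma$. So it vanishes at the origin, which belongs to $R$. Hence no shadow contains $L$, and we conclude by (i) and Theorem \ref{main3}. It also follows that $T(X)$ is not a shadow, so exceptional sets cannot be omitted from that theorem.

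(iii) \emph{The smooth curve $Y:=\{x=y=0,\ z=(w^2+\frac14)(w^2-\frac34)\}$ is an obstructing set that does not satisfy \eqref{hyp}.} The function $u:=t^2+w^2+\frac14$ has no zeros on $R$ and $\nu(\ZZ_P(u))=Y$, so $Y$ is a shadow. On the other hand,
$$
\nu^{-1}(Y)=\{s=0,\ w\in\R,\ t^2=-w^2-\tfrac14\}\cup\{s=0,\ w\in\R,\ t^2=w^2-\tfrac34\}.
$$
The second set is connected and meets $R$. It meets both components of the first one at $w=\frac12$. So $\nu^{-1}(Y)$ is connected. If $h$ is a section of $\Jj_X$ near $Y$, the germ of $h\circ\nu$ is zero at the points of $R\cap\nu^{-1}(Y)$, and hence at all points of $\nu^{-1}(Y)$. Thus, $h_y\in\Ii_{X,y}$ for every $y\in Y$.
\end{example}

\end{document}
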